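# A Garnett–Jones Theorem for $Q$ Spaces and Triebel–Lizorkin-Type Spaces and Its Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\in(1,\infty)$, $q\in[1,\infty]$, $s\in(0,n/p)$ and $\tau=1/p-s/n$. We determine, up to constants, the distance from a function to $L^\infty(\mathbb R^n)$ in the norm of $\dot F^{s,\tau}_{p,q}(\mathbb R^n)$. This scale contains the spaces $Q_\alpha(\mathbb R^n)$ and the dilation invariant Sobolev–Morrey spaces. The distance is comparable to a sum of two terms. The first is a John–Nirenberg exponent, as in the theorem of Garnett and Jones for BMO. The second has no counterpart in BMO and sums Riesz capacities over all generations of stopping cubes. Neither term can be omitted. As an application, we describe the closure of the bounded holomorphic functions in the $Q$ spaces of the disc.

*2020 Mathematics Subject Classification.* Primary 42B35; Secondary 46E35, 31C15, 30H25.

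*Key words and phrases.* $Q$ space, distance formula, John–Nirenberg inequality, capacity, atom.

## 1. Introduction

Bounded functions are not dense in $\mathrm{BMO}(\mathbb R^n)$. Garnett and Jones [7] measured this defect by proving that
$$
\inf_{b\in L^\infty}\|f-b\|_{\mathrm{BMO}}\sim\limsup_{\lambda\to\infty}\ \sup_Q\frac{\lambda}{\log\big(|Q|/|\{x\in Q:|f(x)-f_Q|>\lambda\}|\big)},\tag{1.1}
$$
where $Q$ runs over cubes and $f_Q$ is the mean of $f$ on $Q$. For other approaches, see Varopoulos [18], Jones [10] and Uchiyama [17].

For $0<\alpha<\min\{1,n/2\}$, the space $Q_\alpha(\mathbb R^n)$ of Essén, Janson, Peng and Xiao [5] is the proper subspace of BMO given by the seminorm
$$
\|f\|_{Q_\alpha}^2=\sup_Q|Q|^{\frac{2\alpha}n-1}\int_Q\int_Q\frac{|f(x)-f(y)|^2}{|x-y|^{n+2\alpha}}\,dx\,dy.\tag{1.2}
$$
Its holomorphic version goes back to [3]. Much of the theory of BMO has been extended to these spaces. Nicolau and Xiao [14] obtained a Fefferman–Stein decomposition on the circle, and Dafni and Xiao [4] found a predual. Yue and Dafni [21] gave separate necessary and sufficient conditions of John–Nirenberg type. Yang and Yuan [19, 20] placed $Q_\alpha$ in the scale of Triebel–Lizorkin-type spaces.

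Distance formulas are known for several subspaces defined by Carleson conditions; see Zhao [22] and Saksman and Soler i Gibert [15]. Boundedness is not a condition of that kind. As far as we know, neither an analogue of (1.1) nor a description of the closure of $L^\infty\cap Q_\alpha$ in $Q_\alpha$ has been available for any $\alpha$ in the above range. This paper provides both.

Throughout,
$$
1<p<\infty,\qquad 1\le q\le\infty,\qquad 0<s<\frac np,\qquad \tau=\frac1p-\frac sn,\qquad d=n-sp .
$$
Let $\mathcal D_j$ be the family of dyadic cubes of side length $\ell(Q)=2^{-j}$, and let $\mathcal D=\bigcup_{j\in\mathbb Z}\mathcal D_j$. Fix a Schwartz function $\varphi$ whose Fourier transform is supported in $\{1/2\le|\xi|\le2\}$ and has no zeros in $\{3/5\le|\xi|\le5/3\}$. Put $\varphi_j=2^{jn}\varphi(2^j\cdot)$.

**Definition 1.1** ([19, 20]). The space $X=\dot F^{s,\tau}_{p,q}(\mathbb R^n)$ consists of the tempered distributions $f$, modulo polynomials, for which
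$$
\|f\|_X=\sup_{P\in\mathcal D}|P|^{-\tau}\Big\|\Big(\sum_{2^{-j}\le\ell(P)}(2^{js}|\varphi_j*f|)^q\Big)^{1/q}\Big\|_{L^p(P)}<\infty .
$$

By Lemmas 2.1 and 2.3 below, each element of $X$ has a representative in BMO, unique up to a constant. We always use this representative. For $f\in\mathrm{BMO}$, set
$$
\operatorname{dist}_X(f,L^\infty)=\inf_{b\in L^\infty}\|f-b\|_X\in[0,\infty].
$$
If $p=q=2$ and $s=\alpha<1$, then $X=Q_\alpha$ with equivalent seminorms [19]. The choice $q=2$ gives the Sobolev–Morrey spaces; see [16].

We need the Riesz capacity and a local form of the Morrey capacity of Adams and Xiao [1]. Write
$$
I_sh(x)=\int_{\mathbb R^n}|x-y|^{s-n}h(y)\,dy,\qquad \|h\|_*=\sup_{P\in\mathcal D}\ell(P)^{-d/p}\|h\|_{L^p(P)}.
$$

**Definition 1.2.** For $P\in\mathcal D$ and $E\subset P$, let
$$
\operatorname{Cap}(E)=\inf\{\|h\|_{L^p}^p:\ h\ge0,\ I_sh\ge1\text{ on }E\},
$$
$$
\mathcal M(E,P)=\inf\{\|h\|_*:\ h\ge0,\ h=0\text{ outside }P,\ I_sh\ge1\text{ on }E\}.
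$$

**Definition 1.3.** Let $f\in\mathrm{BMO}$, $\lambda>0$ and $P\in\mathcal D$. Denote by $\mathcal C_\lambda(P)$ the family of maximal dyadic cubes $R\subset P$ with $|f_R-f_P|>\lambda$, and by $E_\lambda(P)$ their union. Let $\mathcal S_\lambda(P)$ be the smallest family that contains $P$ and, with each cube $S$, all cubes of $\mathcal C_\lambda(S)$. Put
$$
\varepsilon_\lambda(f)=\lambda\sup_{P\in\mathcal D}\mathcal M(E_\lambda(P),P),\qquad
\kappa_\lambda(f)=\lambda\sup_{P\in\mathcal D}\Big(\frac1{\ell(P)^d}\sum_{S\in\mathcal S_\lambda(P)}\operatorname{Cap}(E_\lambda(S))\Big)^{1/p}.
$$
Their upper limits as $\lambda\to\infty$ are denoted by $\varepsilon(f)$ and $\kappa(f)$.

Our main result, Theorem 3.1 below, is that
$$
\operatorname{dist}_X(f,L^\infty)\sim\varepsilon(f)+\kappa(f)\qquad\text{for all }f\in\mathrm{BMO}.\tag{1.3}
$$
The capacity $\mathcal M$ lies between reciprocal logarithms of Hausdorff capacities (Proposition 3.1), so $\varepsilon(f)$ is the direct analogue of the right side of (1.1). This term alone does not control the distance. A function may have many large oscillations, each of negligible energy, whose total energy stays bounded away from zero. The term $\kappa(f)$ records them.

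Section 2 reduces the problem to one about sequences indexed by dyadic cubes. The approximating function is built one scale at a time, as in Uchiyama's work [17]. Our rule is to correct the current error by a smooth version of its sign, and this works for every order of smoothness. Section 3 proves (1.3). The main difficulty there is that the cubes of $\mathcal S_\lambda(P)$ need not satisfy a $d$-dimensional packing condition, so local solutions cannot simply be added. Section 4 shows that both terms are needed and treats holomorphic functions.

We end with some conventions. Constants in $\lesssim$ and $\sim$ depend only on $n,p,q,s$ and fixed auxiliary functions. We write $p'=p/(p-1)$, $\widehat Q$ for the dyadic parent of $Q$, and $\mathbf 1_E$ for the indicator of $E$. The seminorm $\|f\|_{\mathrm{BMO}}$ is the supremum of the means of $|f-f_Q|$ over all cubes $Q$. From now on, cubes are dyadic unless otherwise stated.

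## 2. Coarse majorants and smooth atoms

For a sequence $c=\{c_Q\}_{Q\in\mathcal D}$ and $r\in[1,\infty]$, let
$$
\|c\|_{(r)}=\sup_P\ell(P)^{-d/p}\Big\|\Big(\sum_{Q\subset P}(\ell(Q)^{-s}|c_Q|\mathbf 1_Q)^r\Big)^{1/r}\Big\|_{L^p}.
$$
These norms decrease with $r$, and $\sup_Q|c_Q|\le\|c\|_{(\infty)}$. We write $\|c\|=\|c\|_{(p)}$, so that
$$
\|c\|^p=\sup_P\frac{\mathcal E_P(c)}{\ell(P)^d},\qquad\text{where}\quad\mathcal E_P(c)=\sum_{Q\subset P}|c_Q|^p\ell(Q)^d .
$$
For $R\subset P$, put $c[R,P)=\sum_{R\subset Q\subsetneq P}c_Q$.

**Definition 2.1.** A nonnegative sequence $a$ is a *coarse majorant* of $f\in\mathrm{BMO}$ if, for some $A<\infty$,
$$
|f_R-f_P|\le A+a[R,P)\qquad\text{whenever }R\subset P.\tag{2.1}
$$
The infimum of $\|a\|$ over all coarse majorants is denoted by $D(f)$.

This is a discrete version of the upper gradients of [9], with an additive error allowed. Adding a bounded function to $f$ does not change $D(f)$.

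**Theorem 2.1.** *For all $f\in\mathrm{BMO}$, $\operatorname{dist}_X(f,L^\infty)\sim D(f)$.*

The proof uses three lemmas. Let $K=\lfloor n/p\rfloor+1$. An *atom* for $Q$ is a $C^K$ function $m_Q$ supported in $3Q$ with $|\partial^\gamma m_Q|\le\ell(Q)^{-|\gamma|}$ for $|\gamma|\le K$. The first lemma is the smooth atomic decomposition of Yang and Yuan [20, Section 4] in this normalization. No moment conditions are required, since $s>0$ and $p,q\ge1$.

**Lemma 2.1.** *Every $g\in X$ can be written, modulo polynomials, as $\sum_Qc_Qm_Q$ with atoms $m_Q$ and $\|c\|_{(q)}\lesssim\|g\|_X$. Conversely, $\|\sum_Qc_Qm_Q\|_X\lesssim\|c\|_{(q)}$ for every family of atoms.*

The second lemma removes the dependence on $q$, in the spirit of Wolff's inequality [8].

**Lemma 2.2.** *Let $c\ge0$, and suppose that $v_Q=\sup_{P\supset Q}\ell(P)^{-s}c_P$ is finite for all $Q$. Put $c^\sharp_Q=\ell(Q)^s(v_Q-v_{\widehat Q})\ge0$. Then, for all $R\subset P$,*
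$$
\sum_{Q\subset P}\ell(Q)^{-s}c_Q^\sharp\mathbf 1_Q\le\sup_{Q\subset P}\ell(Q)^{-s}c_Q\mathbf 1_Q,\tag{2.2}
$$
$$
(1-2^{-s})\,c[R,P)\le c^\sharp[R,P)+\ell(P)^sv_P.\tag{2.3}
$$
*In particular, if $c$ is a coarse majorant of $f$ with $\|c\|_{(\infty)}<\infty$, then $f$ has a coarse majorant $a$ with $\|a\|_{(1)}\lesssim\|c\|_{(\infty)}$.*

*Proof.* The sum of $v_Q-v_{\widehat Q}$ over $R\subset Q\subset P$ equals $v_R-v_{\widehat P}$. This is at most $\max_{R\subset Q\subset P}\ell(Q)^{-s}c_Q$, which proves (2.2).

Put $u_Q=\ell(Q)^sv_Q\ge c_Q$. Summing the identity $c^\sharp_Q=u_Q-2^{-s}u_{\widehat Q}$ gives
$$
c^\sharp[R,P)\ge(1-2^{-s})u[R,P)-u_P,
$$
and (2.3) follows. Since $u_P\le\sup_Qc_Q$, the last assertion holds with $a=(1-2^{-s})^{-1}c^\sharp$. ∎

**Lemma 2.3.** *Let $\|c\|_{(\infty)}\le1$, let $m_Q$ be atoms, and put $g_j=\sum_{Q\in\mathcal D_j}c_Qm_Q$. Then*
$$
g=\sum_{j\ge0}g_j+\sum_{j<0}(g_j-g_j(0))
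$$
*converges absolutely in $L^1_{\rm loc}$ and as a tempered distribution. Moreover, $g\in\mathrm{BMO}$ and $D(g)\lesssim1$.*

*Proof.* Let $c_Q^*$ be the sum of $|c_{Q'}|$ over the cubes $Q'\subset3Q$ with $\ell(Q')=\ell(Q)$. The Hardy–Littlewood maximal theorem gives $\|c^*\|_{(\infty)}\lesssim1$. We have $|g_j|\le c^*_Q$ on $Q\in\mathcal D_j$, and $|\nabla g_j|\lesssim2^j$. For $R\in\mathcal D_k$, Hölder's inequality yields
$$
\sum_{j\ge k}\frac1{|R|}\int_R|g_j|\lesssim\frac{\ell(R)^s}{|R|}\int_R\sup_{Q\subset R}\ell(Q)^{-s}c_Q^*\mathbf 1_Q\lesssim1.\tag{2.4}
$$
These bounds give the convergence. They also give $g\in\mathrm{BMO}$, because an arbitrary cube is covered by $2^n$ dyadic cubes of comparable size.

Let $R\in\mathcal D_k$, $P\in\mathcal D_i$ and $R\subset P$. The terms with $j\le i$ have total oscillation $O(1)$ on $P$. By (2.4), the terms with $j>i$ contribute $O(1)$ to the mean on $P$, and those with $j>k$ contribute $O(1)$ to the mean on $R$. Hence $|g_R-g_P|\le C+c^*[R,P)$. Lemma 2.2 now gives $D(g)\lesssim1$. ∎

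*Proof of Theorem 2.1.* For $b\in L^\infty$, Lemmas 2.1 and 2.3 give $D(f)=D(f-b)\lesssim\|f-b\|_X$.

For the converse we may assume that $f$ is real, since a coarse majorant of $f$ is also one for its real and imaginary parts. By Lemma 2.2, it suffices to prove that $\operatorname{dist}_X(f,L^\infty)\lesssim\delta$ whenever $\delta>0$ and $f$ has a coarse majorant $a$ with $\|a\|_{(1)}\le\delta$.

Fix $\vartheta\in C_c^\infty$ with integral one, and put $F_j=f*(2^{jn}\vartheta(2^j\cdot))$. Then
$$
|\partial^\gamma F_j|\lesssim2^{j|\gamma|}\|f\|_{\mathrm{BMO}}\quad(1\le|\gamma|\le K),\qquad |F_j-f_Q|\lesssim\|f\|_{\mathrm{BMO}}\ \text{ on }Q\in\mathcal D_j .
$$
Let $\eta_Q$ be translates and dilates of one smooth function, supported in $3Q$, with $\mathbf 1_Q\le\eta_Q\le1$. Put $w_j=\sum_{Q\in\mathcal D_j}a_Q\eta_Q$. Then $0\le w_j\le3^n\delta$. By (2.1), there is $A'<\infty$ such that
$$
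|F_k(x)-F_i(x)|\le A'+\sum_{i<j\le k}w_j(x)\qquad(x\in\mathbb R^n,\ i\le k).\tag{2.5}
$$

Let $\Phi$ be a smooth odd function with $|\Phi|\le1$ and $\Phi=1$ on $[1,\infty)$. For $N\in\mathbb N$ and a large number $\Lambda$, define
$$
G_{-N}=F_{-N},\qquad G_j=G_{j-1}+w_j\,\Phi\Big(\frac{F_j-G_{j-1}}\Lambda\Big)\quad(j>-N).\tag{2.6}
$$

*Step 1: the corrections are sums of atoms.* By the chain rule, there is a constant $C_0$ with the following property. If $Q\in\mathcal D_j$ and a real function $u$ satisfies $|\partial^\gamma u|\le2\cdot2^{j|\gamma|}$ for $1\le|\gamma|\le K$, then $C_0^{-1}\eta_Q\Phi(u)$ is an atom. Choose $\Lambda\ge2\cdot3^nC_0\delta$ so large that $|\partial^\gamma F_j|\le\Lambda2^{j|\gamma|}$ for all $j$ and these $\gamma$.

We claim that $G_j$ satisfies the same bounds. This is true for $j=-N$. If it holds for $j-1$, the property above applies to $u=(F_j-G_{j-1})/\Lambda$, and
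$$
|\partial^\gamma G_j|\le\Lambda2^{(j-1)|\gamma|}+3^nC_0\delta\,2^{j|\gamma|}\le\Lambda2^{j|\gamma|}.
$$
This proves the claim, and shows that $G_j-G_{j-1}=C_0\sum_{Q\in\mathcal D_j}a_Qm_Q$ with atoms $m_Q$. By (2.4), the series $g^N=\sum_{j>-N}(G_j-G_{j-1})$ converges almost everywhere and as a tempered distribution. By Lemma 2.1, $\|g^N\|_X\lesssim\delta$.

*Step 2: the error is bounded.* Fix $x$ and $k\ge-N$, and evaluate all functions at $x$. Let $i$ be the largest integer in $(-N,k]$ with $F_i-G_{i-1}<\Lambda$, and let $i=-N$ if there is none. In both cases $F_i-G_i\le\Lambda+3^n\delta$. For $i<j\le k$, the factor $\Phi$ in (2.6) equals one. Thus (2.5) gives
$$
F_k-G_k=(F_i-G_i)+(F_k-F_i)-\sum_{i<j\le k}w_j\le\Lambda+3^n\delta+A'.
$$
By symmetry, $G_k-F_k$ has the same bound. Letting $k\to\infty$, we find that $b^N=f-F_{-N}-g^N$ is bounded in $L^\infty$ uniformly in $N$.

*Step 3: passage to the limit.* Along a subsequence, $b^N\to b$ in the weak-$*$ topology of $L^\infty$. Since $\int\varphi=0$, we have $|\varphi_j*F_{-N}|\lesssim2^{-j-N}\Lambda$. Hence $\varphi_j*g^N\to\varphi_j*(f-b)$ pointwise for every $j$. Fatou's lemma gives $\|f-b\|_X\lesssim\delta$. ∎

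**Remark 2.1.** The quantity $D(f)$ does not involve $q$. Therefore the space $L^\infty+\dot F^{s,\tau}_{p,q}$ is the same for all $q\in[1,\infty]$, and the corresponding distances are comparable.

## 3. The distance formula

We now express $D(f)$ through the capacities of Definition 1.2.

**Theorem 3.1.** *For every $f\in\mathrm{BMO}$ and every $\lambda>2^n\|f\|_{\mathrm{BMO}}$,*
$$
\varepsilon(f)+\kappa(f)\lesssim\operatorname{dist}_X(f,L^\infty)\lesssim\varepsilon_\lambda(f)+\kappa_\lambda(f).
$$
*In particular, (1.3) holds, and it has the following consequences.*

(i) *A function $f\in\mathrm{BMO}$ belongs to $L^\infty+X$ if and only if $\varepsilon(f)$ and $\kappa(f)$ are finite.*

(ii) *A function $f\in X$ belongs to the closure of $L^\infty\cap X$ in $X$ if and only if $\varepsilon(f)=\kappa(f)=0$.*

We first discretize the two capacities. Let $\mathcal C$ be a family of disjoint cubes strictly contained in $P$. A sequence $a\ge0$ is *admissible* for $(\mathcal C,P)$ if $a[R,P)\ge1$ for all $R\in\mathcal C$. For the Riesz capacity, the next lemma is a form of the dyadic description of Hedberg and Wolff [8].

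**Lemma 3.1.** *If $E$ is the union of $\mathcal C$, then*
$$
\operatorname{Cap}(E)\sim\inf_a\mathcal E_P(a),\qquad\mathcal M(E,P)\sim\inf_a\|a\|,
$$
*where $a$ runs over the admissible sequences.*

*Proof.* Let $a$ be admissible. We may assume that $a_Q=0$ unless $Q\subsetneq P$. The function $h=\sum_Q\ell(Q)^{-s}a_Q^\sharp\mathbf 1_Q$ vanishes outside $P$. Since $I_s\mathbf 1_Q\gtrsim\ell(Q)^s$ on $Q$, and $v_P=0$ in (2.3), we have $I_sh\gtrsim a^\sharp[R,P)\gtrsim1$ on every $R\in\mathcal C$. By (2.2), $h\le\sup_Q\ell(Q)^{-s}a_Q\mathbf 1_Q$. Hence $\|h\|_{L^p}^p\le\mathcal E_P(a)$. Also, for every cube $P'$,
$$
\int_{P'}h^p\le\mathcal E_{P'}(a)+\|a\|^p\ell(P')^d\le2\|a\|^p\ell(P')^d .
$$
This proves both upper bounds.

Conversely, let $0\le h\in L^p$ and $I_sh\ge1$ on $E$. Fix $R\in\mathcal C$. If $Q\supset R$ is the smallest cube with $y\in3Q$, then the mean of $|x-y|^{s-n}$ over $x\in R$ is $O(\ell(Q)^{s-n})$. Averaging $I_sh$ over $R$, we obtain
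$$
1\lesssim\sum_{Q\supset R}\ell(Q)^sh_{3Q}.
$$
The terms with $Q\supset P$ add up to $O(t)$, where $t=\ell(P)^{-d/p}\|h\|_{L^p}$.

Let $c_Q=\ell(Q)^sh_{3Q}$ for $Q\subsetneq P$, and $c_Q=0$ otherwise. Let $e$ equal one on the children of $P$ and zero elsewhere. By (2.3), a constant multiple of $c^\sharp+te$ is admissible. By (2.2) and the maximal theorem,
$$
\mathcal E_{P'}(c^\sharp)\lesssim\int_{3P'}h^p\qquad\text{for every }P'.
$$
Moreover, $\mathcal E_P(te)\lesssim\|h\|_{L^p}^p$. If $h$ vanishes outside $P$, then $\|te\|\lesssim t\le\|h\|_*$. Both lower bounds follow. ∎

*Proof of Theorem 3.1.* By Theorem 2.1, we may replace the distance by $D(f)$. For a cube $S$, let $T(S)$ be the set of cubes $Q\subsetneq S$ that contain a member of $\mathcal C_\lambda(S)$. Admissibility for $(\mathcal C_\lambda(S),S)$ depends only on the entries indexed by $T(S)$. No cube of $T(S)$ lies strictly inside a member of $\mathcal C_\lambda(S)$. Consequently, the sets $T(S)$, $S\in\mathcal S_\lambda(P)$, are pairwise disjoint.

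Suppose that (2.1) holds, and let $\lambda>2A$. Then the restriction of $2a/\lambda$ to $T(S)$ is admissible for $(\mathcal C_\lambda(S),S)$. Lemma 3.1 gives
$$
\lambda\,\mathcal M(E_\lambda(P),P)\lesssim\|a\|,\qquad\lambda^p\sum_{S\in\mathcal S_\lambda(P)}\operatorname{Cap}(E_\lambda(S))\lesssim\mathcal E_P(a).
$$
Thus $\varepsilon(f)+\kappa(f)\lesssim D(f)$.

For the other inequality, fix $\lambda>2^n\|f\|_{\mathrm{BMO}}$ and a finite $\delta>\varepsilon_\lambda(f)+\kappa_\lambda(f)$. Then $|f_Q-f_{\widehat Q}|\le\lambda$ for all $Q$, and hence
$$
|f_R-f_S|\le2\lambda\qquad\text{for }R\in\mathcal C_\lambda(S).\tag{3.1}
$$

*Step 1: local majorants of small energy.* Fix a cube $P$. For each $S\in\mathcal S_\lambda(P)$, use Lemma 3.1 to choose an admissible sequence supported in $T(S)$ with energy $O(\operatorname{Cap}(E_\lambda(S)))$. Let $a^P$ be $2\lambda$ times the sum of these sequences. Since their supports are disjoint,
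$$
\mathcal E_P(a^P)\le\theta\,\ell(P)^d,\qquad\text{where }\theta=C\delta^p.\tag{3.2}
$$
We claim that
$$
|f_R-f_Q|\le4\lambda+a^P[R,Q)\qquad(R\subset Q\subset P).\tag{3.3}
$$
Let $S_0$ be the smallest member of $\mathcal S_\lambda(P)$ containing $Q$. Let $S_1\supsetneq\dots\supsetneq S_m$ be the members with $R\subset S_i\subsetneq Q$, where possibly $m=0$. Both $|f_Q-f_{S_0}|$ and $|f_R-f_{S_m}|$ are at most $\lambda$. By (3.1), each $|f_{S_{i+1}}-f_{S_i}|$ is at most $2\lambda$, and $2\lambda\le a^P[S_{i+1},S_i)$. Using the last inequality for $i\ge1$ gives (3.3).

*Step 2: restarting where the energy concentrates.* Let $\mathcal F(P)$ consist of the maximal cubes $F\subset P$ with $\mathcal E_F(a^P)>2\theta\ell(F)^d$. By (3.2), they are strictly smaller than $P$, and
$$
\sum_{F\in\mathcal F(P)}\ell(F)^d\le\tfrac12\ell(P)^d.\tag{3.4}
$$
Fix a cube $P_0$. Let $\mathcal F$ be the smallest family containing $P_0$ and, with each $F$, all of $\mathcal F(F)$. For $Q\subset P_0$, let $\pi Q$ be the smallest member of $\mathcal F$ containing $Q$, and put $a_Q=a_Q^{\pi Q}$.

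By construction, $\mathcal E_Q(a^{\pi Q})\le2\theta\ell(Q)^d$. Therefore the cubes $F\in\mathcal F(\pi Q)$ inside $Q$ satisfy $\sum\ell(F)^d\le\ell(Q)^d$. Summing the later generations by (3.4), we get
$$
\sum_{F\in\mathcal F,\ F\subset Q}\ell(F)^d\le3\ell(Q)^d\qquad(Q\subset P_0).\tag{3.5}
$$
Together with (3.2), this gives
$$
\mathcal E_Q(a)\le\mathcal E_Q(a^{\pi Q})+\sum_{F\in\mathcal F,\ F\subset Q}\mathcal E_F(a^F)\le5\theta\,\ell(Q)^d.\tag{3.6}
$$

Suppose that $R\subset Q\subset P_0$ and that no $F\in\mathcal F$ satisfies $R\subsetneq F\subsetneq Q$. Then
$$
|f_R-f_Q|\le5\lambda+a[R,Q).\tag{3.7}
$$
Indeed, if $R\ne Q$, then $\pi$ is constant on the cubes from $\widehat R$ to $Q$. Apply (3.3) to $\widehat R\subset Q\subset\pi Q$, and use $|f_R-f_{\widehat R}|\le\lambda$.

*Step 3: absorbing the errors.* The error $5\lambda$ in (3.7) could accumulate along a long chain of cubes. We use $\varepsilon_\lambda(f)$ to prevent this.

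Define $\mathcal G\subset\mathcal F$ recursively. It contains $P_0$. If $G\in\mathcal G$ and $S\in\mathcal C_\lambda(G)$, it contains the maximal members of $\mathcal F$ contained in $S$. For each $G\in\mathcal G$, Lemma 3.1 provides $c^G\ge0$, supported in $T(G)$, such that
$$
\|c^G\|\lesssim\delta,\qquad c^G[S,G)\ge8\lambda\quad\text{for }S\in\mathcal C_\lambda(G).
$$
These supports are disjoint. Put $c=\sum_{G\in\mathcal G}c^G$, and let $Q\subset P_0$. Among the $G\in\mathcal G$ with $G\supsetneq Q$, only the smallest can have $\mathcal E_Q(c^G)\ne0$. Hence (3.5) gives
$$
\mathcal E_Q(c)\lesssim\delta^p\ell(Q)^d+\delta^p\sum_{G\in\mathcal G,\ G\subset Q}\ell(G)^d\lesssim\delta^p\ell(Q)^d.\tag{3.8}
$$

Suppose that $R\subset Q\subset P_0$ and that no member of $\mathcal G$ lies strictly between $R$ and $Q$. We claim that
$$
|f_R-f_Q|\le8\lambda+a[R,Q).\tag{3.9}
$$
Let $G$ be the smallest member of $\mathcal G$ containing $Q$. If $R$ lies in no cube of $\mathcal C_\lambda(G)$, then $f_R$ and $f_Q$ are both within $\lambda$ of $f_G$, and (3.9) hol. Otherwise $R\subset S\in\mathcal C_\lambda(G)$. Put $Q'=Q\cap S$. By (3.1) and the maximality of $S$, we have $|f_{Q'}-f_Q|\le3\lambda$.

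If some $F\in\mathcal F$ lay strictly between $R$ and $Q'$, the largest $G'\in\mathcal F$ with $F\subset G'\subset S$ would belong to $\mathcal G$. By the choice of $G$, the cube $G'$ could not contain $Q$. It would therefore lie strictly between $R$ and $Q$, which is excluded. So (3.7) applies to $R\subset Q'$, and (3.9) follows.

Now split an arbitrary chain from $Q$ down to $R$ at the members of $\mathcal G$ strictly between them. Every piece other than the first and the last joins two successive members $G'\subsetneq G$ of $\mathcal G$. For such a piece, $c[G',G)\ge8\lambda$. Summing (3.9), we obtain
$$
|f_R-f_Q|\le16\lambda+(a+c)[R,Q)\qquad(R\subset Q\subset P_0).\tag{3.10}
$$

*Step 4: removing the top cube.* Carry out Steps 2 and 3 in every $P_0\in\mathcal D_{-N}$. The resulting entries of $a+c$ are $O(\delta)$, so a diagonal subsequence converges at every cube as $N\to\infty$. The limit satisfies (3.10) for all $R\subset Q$. By (3.6), (3.8) and Fatou's lemma, its norm is $O(\delta)$. Thus $D(f)\lesssim\delta$. ∎

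To compare (1.3) with (1.1), we estimate $\mathcal M$ by the dyadic Hausdorff capacities
$$
H^\beta(E)=\inf\Big\{\sum_i\ell(Q_i)^\beta:\ E\subset\bigcup_iQ_i,\ Q_i\in\mathcal D\Big\}.
$$
The lower bound below is related to the exponential integrability of Riesz–Morrey potentials studied in [2].

**Proposition 3.1.** *Let $E\ne\emptyset$ be as in Lemma 3.1. Uniformly in $\beta\in(d,n]$,*
$$
\frac{(\beta-d)^{1/p'}}{\log\big(2\ell(P)^\beta/H^\beta(E)\big)}\lesssim\mathcal M(E,P)\lesssim\frac1{\log\big(2\ell(P)^d/H^d(E)\big)}.
$$

*Proof.* By Frostman's lemma [12, Theorem 8.8], $E$ carries a measure $\mu$ with $\mu(E)\gtrsim H^\beta(E)$ and $\mu(Q)\le\ell(Q)^\beta$ for all $Q$. Starting from $P$, attach to each stopping cube $F$ the maximal cubes $Q\subset F$ with $\mu(Q)\ell(Q)^{-\beta}>2\mu(F)\ell(F)^{-\beta}$. There are at most $1+\log_2(\ell(P)^\beta/\mu(P))$ generations.

Let $\sum'$ run over the cubes whose smallest stopping ancestor is $F$. For any $a\ge0$, Hölder's inequality gives
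$$
\begin{aligned}
{\sum}'a_Q\mu(Q)&\le\|a\|\,\ell(F)^{d/p}\Big({\sum}'\mu(Q)\big(\mu(Q)\ell(Q)^{-d}\big)^{p'-1}\Big)^{1/p'}\\
&\lesssim\|a\|\,\mu(F)\Big(\sum_{k\ge0}2^{-k(\beta-d)(p'-1)}\Big)^{1/p'}\lesssim\frac{\|a\|\,\mu(F)}{(\beta-d)^{1/p'}}.
\end{aligned}
$$
If $a$ is admissible, then $\mu(P)\le\sum_{Q\subset P}a_Q\mu(Q)$. Summing over $F$ and using Lemma 3.1 proves the lower bound.

For the upper bound, let $N=\log_2(\ell(P)^d/H^d(E))$. If $N\le2$, use the sequence $e$ from Lemma 3.1. Otherwise cover $E$ by disjoint cubes $F\subsetneq P$ with $\sum\ell(F)^d\le2H^d(E)$. We may assume that each $R\in\mathcal C$ lies in one $F$. Indeed, since $d<n$, replacing smaller cubes that cover $R$ by $R$ itself does not increase the sum. Put
$$
\sigma(Q)=\sum_{F\subset Q}\ell(F)^d,\qquad w_Q=\max_{Q\subset Q'\subset P}\frac{\sigma(Q')}{\ell(Q')^d}.
$$
Let $a_Q=\log_2(w_Q/w_{\widehat Q})\in[0,d]$ for $Q\subsetneq P$, and $a_Q=0$ otherwise. Then $a[R,P)\ge N-1$ for $R\in\mathcal C$.

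If $a_Q>0$, then $\ell(Q)^d=\sigma(Q)/w_Q$, and so
$$
a_Q^p\ell(Q)^d\lesssim\sigma(Q)\big(w_{\widehat Q}^{-1}-w_Q^{-1}\big).
$$
For $P'\subset P$, the sum of the right side over $Q\subsetneq P'$ telescopes to at most $\sigma(P')/w_{P'}\le\ell(P')^d$. Thus $\|a\|\lesssim1$, and Lemma 3.1 applies to $a/(N-1)$. ∎

**Remark 3.1.** Taking $\beta=n$ shows that $\varepsilon(f)$ dominates the dyadic version of the exponent in (1.1). The summation over generations in $\kappa(f)$ is closer in spirit to Maz'ya's conductor inequalities [13].

## 4. Sharpness and holomorphic $Q$ spaces

We first show that $\kappa(f)$ cannot be dropped from (1.3), and that $\varepsilon(f)$ can be neither dropped nor replaced by the exponent in (1.1).

**Proposition 4.1.** (i) *There is $f\in X$ that lies in the BMO-closure of $L^\infty$ and satisfies $\varepsilon(f)=0$, while $\operatorname{dist}_X(f,L^\infty)>0$.*

(ii) *For every $L>0$, there is $f\in X$ with $\kappa(f)=0$, $\inf_{b\in L^\infty}\|f-b\|_{\mathrm{BMO}}\lesssim1$ and $\operatorname{dist}_X(f,L^\infty)\ge L$.*

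For $\beta\in[d/2,d]$, let $Z\subset[1/4,3/4]^n$ be the product of $n$ symmetric Cantor sets of ratio $2^{-n/\beta}$. Its natural probability measure $\mu$ satisfies $\mu(B(x,r))\sim r^\beta$ for $x\in Z$ and $0<r\le1$, uniformly in $\beta$.

Let $P_0=[0,1)^n$. Call a cube $Q\subset P_0$ *near* if $3Q$ meets $Z$. The ancestors in $P_0$ of a near cube are near. For $Q\in\mathcal D$, let $\nu(Q)$ be the number of near cubes $Q'$ with $Q\subset Q'\subsetneq P_0$. Finally, put
$$
t(x)=\log_2^+\frac1{4\operatorname{dist}(x,Z)},
$$
which vanishes outside $P_0$.

**Lemma 4.1.** *For $0\le i\le j$, a cube of $\mathcal D_i$ contains $O(2^{(j-i)\beta})$ near cubes of $\mathcal D_j$. Moreover, $\|t\|_{\mathrm{BMO}}\lesssim1$, and the mean of $|t-\nu(Q)|$ over $Q$ is $O(1)$ for every $Q\in\mathcal D$.*

*Proof.* By the regularity of $\mu$, the part of $Z$ in a ball of radius $r$ is covered by $O(2^{k\beta})$ balls of radius $2^{-k}r$. This gives the first assertion. It also shows that, for every cube $Q$, dyadic or not,
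$$
|\{x\in Q:\operatorname{dist}(x,Z)<2^{-k}\ell(Q)\}|\lesssim2^{-k(n-\beta)}|Q|.
$$
Put $r_Q=\ell(Q)+\operatorname{dist}(Q,Z)$. It follows that the mean of $|t-\log_2^+(1/(4r_Q))|$ over $Q$ is $O(1)$. For dyadic $Q\subset P_0$, we have $r_Q\sim2^{-\nu(Q)}$. For all other dyadic cubes, $r_Q\ge1/4$ and $\nu(Q)=0$. ∎

*Proof of Proposition 4.1.* Below, $Q_j(x)$ denotes the cube of $\mathcal D_j$ containing $x$.

(i) Take $\beta=d$. For $k\ge1$, let $L_k=k2^k$, and let $J_k$ be the least multiple of $2L_k$ that is at least $2^{kp}$. Then $J_k\sim2^{kp}$. Define
$$
\psi_k(y)=2^{-k}\operatorname{dist}(y,2L_k\mathbb Z)\quad(0\le y\le J_k),\qquad\psi_k(y)=0\quad(y>J_k).
$$
Thus $\psi_k$ is a sawtooth of height $k$ and slope $\pm2^{-k}$. Put
$$
f=\sum_{k\ge1}(\psi_k\circ t)(\cdot-2^ke_1),\qquad e_1=(1,0,\dots,0).
$$
The $k$-th term is bounded and has BMO seminorm $O(2^{-k})$. So $f$ lies in the BMO-closure of $L^\infty$.

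Transfer $Z$, $\mu$, $\nu$ and the near cubes to $P_k=P_0+2^ke_1$, writing $\nu_k$ for the translate of $\nu$. By Lemma 4.1,
$$
f_Q=\psi_k(\nu_k(Q))+O(1)\quad\text{if }Q\subset P_k,\qquad f_Q=O(1)\quad\text{if }Q\text{ lies in no }P_k.\tag{4.1}
$$
A cube of side $\ell\ge1$ contains $O(1+\log\ell)=O(\ell^d)$ of the cubes $P_k$.

Let $a=2^{-k}$ on the near cubes of $P_k$ in generations $1,\dots,J_k$, and $a=0$ elsewhere. By (4.1), $a$ is a coarse majorant of $f$. By Lemma 4.1, $\|a\|^p\lesssim\sup_k2^{-kp}J_k\lesssim1$. So $D(f)<\infty$.

Next let $a$ be any coarse majorant of $f$, and let $x\in Z+2^ke_1$. Apply (2.1) to each of the $J_k/L_k$ monotone pieces of $\psi_k$. For large $k$, this gives
$$
\sum_{j=1}^{J_k}a_{Q_j(x)}\ge\frac k2\cdot\frac{J_k}{L_k}=2^{-k-1}J_k .
$$
By Hölder's inequality, $\sum_{j=1}^{J_k}a_{Q_j(x)}^p\gtrsim1$. Integrating against $\mu$ and using $\mu(Q)\lesssim\ell(Q)^d$, we get $\mathcal E_{P_k}(a)\gtrsim1$. Hence $D(f)>0$.

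To estimate $\varepsilon(f)$, let $\lambda$ be large and $R\in\mathcal C_\lambda(P)$. By (4.1), $R\subset P_k$ for some $k\ge\lambda/2$, and
$$
\nu_k(R)-\nu_k(P)\ge N_k:=\lceil2^{k-1}\lambda\rceil .
$$
So the first $N_k$ cubes below $P\cap P_k$ on the chain to $R$ are near. For each $k\ge\lambda/2$ with $P\cap P_k\ne\emptyset$, put $a=1/N_k$ on the near cubes in the first $N_k$ generations below $P\cap P_k$. Put $a=0$ elsewhere. This sequence is admissible for $(\mathcal C_\lambda(P),P)$, and
$$
\lambda^p\|a\|^p\lesssim\lambda^p\sup_{k\ge\lambda/2}N_k^{1-p}\lesssim\lambda\,2^{-(p-1)\lambda/2}.
$$
By Lemma 3.1, $\varepsilon(f)=0$.

Theorem 2.1 provides $b\in L^\infty$ with $f-b\in X$. Subtracting $b$ changes each difference $f_R-f_P$ by at most $2\|b\|_\infty$, so it preserves both $D(f)$ and $\varepsilon(f)$. Thus $f-b$ has the required properties.

(ii) Take $\beta<d$. By Lemma 4.1, the indicator of the near cubes is a coarse majorant of $t$ with finite norm. Hence $f=t-b\in X$ for some $b\in L^\infty$. The BMO distance from $f$ to $L^\infty$ is $O(1)$, and $\sup_Q|f_Q-\nu(Q)|<\infty$.

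Let $\lambda$ be large and $N=\lfloor\lambda/2\rfloor$. The set $E_\lambda(S)$ is empty unless $S$ is near or contains $P_0$. In those cases it is covered by the near cubes $N$ generations below $S\cap P_0$. Since $\operatorname{Cap}$ is subadditive and $\operatorname{Cap}(Q)\sim\ell(Q)^d$,
$$
\operatorname{Cap}(E_\lambda(S))\lesssim2^{-N(d-\beta)}\ell(S)^d .
$$
The sum of $\ell(S)^d$ over all such $S\subset P$ is at most $C_\beta\ell(P)^d$. Therefore $\kappa(f)=0$.

Let $a$ be a coarse majorant of $f$, and put $u_j=\int a_{Q_j(x)}^p\,d\mu(x)$. Since $\nu(Q_j(x))=j$ on $Z$, (2.1) and Jensen's inequality give
$$
\liminf_{J\to\infty}\frac1J\sum_{j=1}^Ju_j\ge1 .
$$
Now sum the inequality $\mathcal E_P(a)\le\|a\|^p\ell(P)^d$ over the $O(2^{i\beta})$ near cubes $P\in\mathcal D_i$. Using $\mu(Q)\lesssim\ell(Q)^\beta$, we obtain
$$
\sum_{j\ge i}2^{-(j-i)(d-\beta)}u_j\lesssim\|a\|^p\qquad(i\ge0).
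$$
So any $\lceil1/(d-\beta)\rceil$ consecutive terms $u_j$ have sum $O(\|a\|^p)$. It follows that $D(f)\gtrsim(d-\beta)^{-1/p}$. Taking $\beta$ close to $d$ finishes the proof. ∎

We turn to the disc. Let $0<\rho<1$ and $\alpha=(1-\rho)/2$, and identify functions on the circle $\mathbb T$ with $1$-periodic functions. The space $Q_\rho(\mathbb T)$ is defined by (1.2) with $n=1$ and the supremum restricted to intervals of length at most one. We denote this seminorm by $\|\cdot\|_\rho$. By Essén and Xiao [6], the holomorphic space $\mathcal Q_\rho$ of [3] equals $H^2\cap Q_\rho(\mathbb T)$.

Fix $\chi\in C_c^\infty(\mathbb R)$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)=1$. For BMOA, the counterpart of the next result is due to Jones [11].

**Theorem 4.1.** *Let $F\in\mathcal Q_\rho$, and let $\varepsilon$ and $\kappa$ be defined with $n=1$, $p=2$ and $s=\alpha$. Then*
$$
\inf_{B\in H^\infty\cap\mathcal Q_\rho}\|F-B\|_\rho\sim\varepsilon(\chi F)+\kappa(\chi F).
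$$

*Proof.* Let $\zeta\in C_c^\infty(\mathbb R)$ equal one on the support of $\chi$. Let $J$ be a bounded interval whose interior contains the support of $\zeta$. For $\xi\in\{\chi,\zeta\}$, the seminorm $\|\xi(g-g_J)\|_{Q_\alpha(\mathbb R)}$ is bounded by a constant times the seminorm (1.2) of $g$ restricted to subintervals of $J$. For short intervals, this follows from
$$
|\xi(x)u(x)-\xi(y)u(y)|\lesssim|u(x)-u(y)|+|x-y||u(y)|,\qquad u=g-g_J,
$$
together with the bound for $\|u\|_{L^2(J)}$ contained in (1.2). For long intervals, use $2\alpha<1$ and estimate the double integral over $\mathbb R^2$ by that over $J\times J$ and by $\|u\|_{L^2(J)}^2$.

If $F=b+g$ on $\mathbb T$ with $b$ bounded, then $\chi F=\chi(b+g_J)+\chi(g-g_J)$. Conversely, if $\chi F=b+g$ on $\mathbb R$, then $F$ is the periodization of $\zeta(b+g_J)+\zeta(g-g_J)$. Theorem 3.1 therefore gives
$$
\inf_{b\in L^\infty(\mathbb T)}\|F-b\|_\rho\sim\varepsilon(\chi F)+\kappa(\chi F).
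$$

It remains to make $b$ holomorphic. Let $F=b+g$, where $b$ is bounded and $g\in Q_\rho(\mathbb T)$ has mean zero. Nicolau and Xiao [14] proved that $Q_\rho(\mathbb T)$ consists exactly of the sums $u+\widetilde v$ with $u,v\in L^\infty\cap Q_\rho(\mathbb T)$, where $\widetilde v$ is the conjugate function. By the closed graph and open mapping theorems, we can write $g=u+\widetilde v$ with $\|u\|_\rho+\|v\|_\rho\lesssim\|g\|_\rho$.

The function $G=\widetilde v-iv$ belongs to $H^2$, and $g-G=u+iv$ is bounded. Thus $B=F-G$ belongs to $H^\infty$, and
$$
\|F-B\|_\rho\le\|g\|_\rho+\|u\|_\rho+\|v\|_\rho\lesssim\|g\|_\rho .
$$
This proves the theorem. ∎
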